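\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pres}[2]{\langle\,#1\mid #2\,\rangle}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\prf}{\textbf{Proof. }}
\newcommand{\done}{\hfill$\Box$\par\vspace{1.5ex}}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}[thm]{\quad Lemma}
\newtheorem{rk}[thm]{\quad Remark}

\begin{document}

\title{On a subgroup of a diagram group\\ that is not a diagram group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guba and Sapir proved that the class of diagram groups is not closed under
taking subgroups: the group $\pres{x,y}{xy^2x=yx^2y}$ embeds into a diagram
group and is not isomorphic to one. We give a short proof of both assertions.
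The embedding is written down over the semigroup presentation
$\pres{s,q}{s=s^2,\ sq=qs}$, and it is injective because certain cells can
never cancel. The second assertion is read off from an action on a tree.
Nothing about diagram groups is assumed except the uniqueness of reduced
diagrams and the description of these groups as fundamental groups of Squier
complexes.
\end{abstract}

\section*{Introduction}

Diagram groups were introduced by Meakin and Sapir, and their theory was
developed by Kilibarda~\cite{Kil} and by Guba and Sapir~\cite{GS97};
see~\cite{Gen25} for a survey. The analogy with free groups suggested the
{\em Subgroup Conjecture}, according to which all subgroups of diagram groups
should again be diagram groups. Guba and Sapir refuted it
in~\cite[Theorem~28]{GS99}. Their counterexample is
$$
L=\pres{x,y}{xy^2x=yx^2y},
$$
which is also known as the group of Burns, Karrass and Solitar~\cite{BKS}.
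The purpose of this paper is to give a simple proof of that theorem. The other
results of~\cite{GS99} are neither used nor reproved here.

Each half of the original proof rests on a good deal of preparation.

\begin{itemize}
\item To embed $L$, one proves that diagram products of diagram groups are
diagram groups, computes a particular diagram product $\mathcal{O}(\zz,\zz)$,
and finds $L$ in it by means of an infinite chain of HNN-extensions
\cite[Theorem~4, Example~12, Lemma~29]{GS99}.
\item To show that $L$ is not a diagram group, one deduces from the theory of
conjugate and commuting diagrams~\cite[Section~15]{GS97} that otherwise $L$
would contain $\zz\mathbin{\mathrm{wr}}\zz$ \cite[Theorem~24]{GS99}. This
contradicts a theorem of Chebotar~\cite{Cheb} on subgroups of one-relator
groups.
\end{itemize}

Further counterexamples were found by Genevois~\cite{Gen18}: the right-angled
Artin groups of odd cycles of length at least $5$, and certain hyperbolic
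surface groups (see also~\cite{CSS}). They depend on embedding theorems for
right-angled Artin groups, together with either~\cite[Theorem~30]{GS99} or the
theorem that hyperbolic diagram groups are free~\cite{Gen17}. They do not give
the statement about $L$, for which we know no proof other than the original
one.
\vspace{1ex}

The paper is arranged as follows. Section~\ref{Prelim} fixes the notation and
states the basic facts about diagrams and trees that we take as known.
\vspace{0.5ex}

In Section~\ref{Tree} we show that a nontrivial diagram group acts on a tree
in such a way that no vertex stabilizer contains its own centralizer
(Lemma~\ref{tree}). This tree is due to Genevois: it corresponds to his
splitting along ``left hyperplanes''~\cite[Section~5]{Gen18}, a form of which
already occurs in~\cite{Gen17}. We need only a small part of his description,
and we prove that part in full.
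\vspace{0.5ex}

Section~\ref{SubConj} contains the proof of the theorem of Guba and Sapir
(Theorem~\ref{main}). We regard $L$ as an HNN-extension of $\zz^2$. The
diagrams assigned to its generators are simplified versions of those implicit
in~\cite[Example~12 and Lemma~29]{GS99}; in particular, the idea of shifting
letters past a marker $q$ comes from there. Two steps are new. First, we never
compute the ambient diagram group, because a reduced expression in the
HNN-extension visibly gives a nontrivial diagram (Lemma~\ref{emb}). Second, we
observe that $L$ has no action of the kind described in Lemma~\ref{tree}. This
replaces the theory of commuting diagrams, the wreath product and Chebotar's
theorem.

\section{Preliminaries}
\label{Prelim}

Let $\pp=\pres{\Sigma}{\rr}$ be a semigroup presentation. As usual, both sides
of each relation are nonempty words, and if $\ell=r$ belongs to $\rr$, then
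$r=\ell$ does not.

The {\em Squier complex\/} $\kk(\pp)$ has the nonempty words over $\Sigma$ as
its vertices. For each relation $\ell=r$ in $\rr$ and all words $u$, $v$,
possibly empty, it has a {\em positive\/} edge $(u,\ell\to r,v)$ from
$u\ell v$ to $urv$, with inverse $(u,r\to\ell,v)$. Two edges that start at the
same word and rewrite disjoint subwords of it span a {\em square}, whose
boundary consists of the two ways of performing both replacements.

A path from $w_1$ to $w_2$ in $\kk(\pp)$ is recorded by a plane graph called a
$(w_1,w_2)$-{\em diagram}. One begins with a horizontal path $\ve(w_1)$ whose
edges spell $w_1$. For each successive replacement $\ell\to r$, one attaches
below the corresponding subpath a {\em cell\/} with top label $\ell$ and bottom
label $r$. A single such cell is denoted by $(\ell\to r)$. The
{\em composition\/} $\Delta_1\circ\Delta_2$ is formed by gluing $\Delta_2$
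under $\Delta_1$, and the {\em sum\/} $\Delta_1+\Delta_2$ by gluing the
rightmost vertex of $\Delta_1$ to the leftmost vertex of $\Delta_2$. The mirror
image of $\Delta$ in a horizontal line is denoted by $\Delta\iv$.

A {\em dipole\/} consists of cells $(\ell\to r)$ and $(r\to\ell)$ such that the
bottom path of the first is the top path of the second. To remove it, one
deletes both cells and identifies the two paths labelled by $\ell$. A diagram
without dipoles is {\em reduced}. We use the two foundational results of
Kilibarda~\cite{Kil}; see also \cite[Theorems~3.17 and~6.1]{GS97}.

\begin{itemize}
\item Removing dipoles from a diagram, in any order, leads to a unique reduced
diagram. The reduced $(w,w)$-diagrams, under composition followed by
reduction, form the {\em diagram group\/} $\dd(\pp,w)$.
\item Passing from a closed path to the reduced form of its diagram gives an
isomorphism $\pi_1(\kk(\pp),w)\to\dd(\pp,w)$.
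\end{itemize}

We abbreviate $\dd(\pp,w)$ to $\dd(w)$, and put $\dd(w)=1$ if $w$ is empty.
Words that are {\em equal modulo\/} $\pp$, that is, joined by a path in
$\kk(\pp)$, have isomorphic diagram groups. A sum of reduced diagrams is
reduced, so addition of diagrams gives an embedding
\begin{equation}
\label{prod}
\dd(u)\times\dd(v)\le\dd(uv).
\end{equation}

We also need one standard fact about trees~\cite[Section~I.6.4]{Serre}. If an
automorphism of a tree fixes no vertex and inverts no edge, then it has a
unique invariant line, its {\em axis}, on which it acts as a nontrivial
translation.

Conjugation is written $g^h=h\iv gh$.

\section{Diagram Groups Acting on Trees}
\label{Tree}

The following lemma is the only obstruction to being a diagram group that we
shall need.

\begin{lm}
\label{tree}
Every nontrivial diagram group $G$ acts without inversions on a tree in such a
way that each vertex stabilizer $V$ is centralized by some element
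$z\in G\setminus V$.
\end{lm}

\prf Let $G=\dd(\pp,w)$, and let $\kk$ be the component of $w$ in $\kk(\pp)$.
Call a word $u$ {\em aspherical\/} if $\dd(u)=1$. This property depends only on
$u$ modulo $\pp$, and by~(\ref{prod}) it passes to prefixes. No vertex of $\kk$
is aspherical. Hence each vertex has a unique decomposition $p\sigma v$ in
which $\sigma$ is a letter, $p$ is aspherical and $p\sigma$ is not. We call
this occurrence of $\sigma$ the {\em marked letter}.

Colour an edge $(u,\ell\to r,u')$ of $\kk$ {\em red\/} if the rewritten subword
$\ell$ contains the marked letter, and {\em blue\/} otherwise. Thus the edge is
red exactly when $u$ is aspherical and $u\ell$ is not. This condition involves
only $u$ and $u\ell$ modulo $\pp$. So mutually inverse edges have the same
colour, and so do opposite sides of a square. Adjacent sides of a square
rewrite disjoint subwords of one word, and therefore cannot both be red.
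\vspace{0.5ex}

Lift the colouring to the universal cover $X$ of $\kk$. A {\em blue
component\/} is a component of the graph formed by all vertices and all blue
edges of $X$. A {\em wall\/} is a class of positive red edges of $X$ under the
equivalence relation generated by being opposite sides of a square. The other
two sides of such a square are blue. Hence all edges of a wall start in one
blue component and end in one blue component. We obtain a connected oriented
graph $T$ whose vertices are the blue components and whose edges are the walls.
The group $G$ acts on $T$ and preserves the orientation.

The boundary of a square crosses a given wall either twice or not at all. Since
$X$ is simply connected, every closed path in $X$ crosses each wall an even
number of times. A circuit in $T$ could be lifted, by inserting blue paths, to
a closed path in $X$ crossing some wall exactly once. So $T$ is a tree.
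\vspace{0.5ex}

Let $V$ be the stabilizer of a blue component. Choose a vertex $o$ of this
component, lying over a word $p\sigma v$ with $\sigma$ marked. Identify $G$
with $\dd(p\sigma v)$ by sending $g$ to the projection of a path from $o$ to
$go$. Then each $g\in V$ is represented by a blue closed path at $p\sigma v$.
A blue edge rewrites a subword strictly to the left or strictly to the right of
the marked letter. The prefix before that letter does not change modulo $\pp$,
so the same letter remains marked. It follows that
$$
g=\Delta_1+\ve(\sigma)+\Delta_2,\qquad
\Delta_1\in\dd(p)=1,\quad\Delta_2\in\dd(v).
$$
Thus $V$ lies in the second factor of the subgroup $\dd(p\sigma)\times\dd(v)$
of $G$. The first factor is nontrivial, and any nontrivial element of it can
serve as $z$. \done

\section{The Counterexample to the Subgroup Conjecture}
\label{SubConj}

\begin{thm}[Guba and Sapir]
\label{main}
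The group $L=\pres{x,y}{xy^2x=yx^2y}$ is isomorphic to a subgroup of a diagram
group, but it is not isomorphic to any diagram group.
\end{thm}

We begin with a change of generators. Put $a=xy$, $b=yx$, $t=x$. Then
$$
L=\pres{a,b,t}{ab=ba,\ a^t=b}.
$$
Let $A$ be the abelian subgroup $\gp{a,b}$. An expression
\begin{equation}
\label{expr}
h_0t^{e_1}h_1\cdots t^{e_k}h_k\qquad(h_i\in A,\ e_i=\pm1)
\end{equation}
is called {\em reduced\/} if it contains no segment $t\iv h_it$ with
$h_i\in\gp{a}$ and no segment $th_it\iv$ with $h_i\in\gp{b}$. Such a segment
can be replaced by an element of $A$, which decreases $k$. So every element of
$L$ has a reduced expression.
\vspace{1ex}

Now we describe the embedding. Let
$$
\qq=\pres{s,q}{s=s^2,\ sq=qs},
$$
and let $\Phi$ be the $(s,s)$-diagram of the path
$$
(1,s\to s^2,1)\,(1,s\to s^2,s)\,(s,s^2\to s,1)\,(1,s^2\to s,1),
$$
where $1$ is the empty word. It has infinite order. Indeed, give each edge of
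the form $(1,s\to s^2,v)$ weight $1$, its inverse weight $-1$, and all other
edges weight $0$. Opposite sides of a square have equal weights, so the total
weight is a homomorphism $\dd(\qq,s)\to\zz$, and it takes $\Phi$ to $1$. We
write $\Phi^n$ for the reduced diagram of the $n$th power of $\Phi$. All its
edges are labelled by $s$.

Consider the following $(s^3qs^3,s^3qs^3)$-diagrams:
\begin{align*}
H(m,n)&=\ve(s)+\Phi^m+\Phi^n+\ve(q)+\Phi^m+\Phi^n+\ve(s)\qquad(m,n\in\zz),\\
\Theta&=(s\to s^2)+\ve(s)+(sq\to qs)+\ve(s)+(s^2\to s).
\end{align*}
The map $(m,n)\mapsto H(m,n)$ is an injective homomorphism from $\zz^2$. The
two summands $\ve(s)$ of $\Theta$ are the second and fifth edges of its top
path, and the third and sixth edges of its bottom path. Therefore
$$
H(1,0)\circ\Theta=(s\to s^2)+\Phi+(sq\to qs)+\Phi+(s^2\to s)
=\Theta\circ H(0,1).
$$
So there is a homomorphism
$$
\psi\colon L\to\dd(\qq,s^3qs^3),\qquad
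\psi(a^mb^n)=H(m,n),\quad\psi(t)=\Theta.
$$
In particular, $A$ is free abelian with basis $a$, $b$, and $\psi$ is injective
on $A$.

\begin{lm}
\label{emb}
If $g\in L$ has a reduced expression {\rm(\ref{expr})} with $k\ge1$, then
$\psi(g)\notin\psi(A)$. Consequently, $g\notin A$, and $\psi$ is injective.
\end{lm}

\prf Write $h_i=a^{m_i}b^{n_i}$ and form the diagram
$$
\Delta=H(m_0,n_0)\circ\Theta^{e_1}\circ H(m_1,n_1)\circ\cdots\circ
\Theta^{e_k}\circ H(m_k,n_k).
$$
Cells of the form $(sq\to qs)^{\pm1}$ will be called {\em $q$-cells}. The
diagram $\Delta$ has $k$ of them, $\pi_1,\ldots,\pi_k$, one in each
$\Theta^{e_i}$. Two of them share an edge labelled by $q$ exactly when they are
consecutive. The diagrams $H(m,n)$ have no $q$-cells, so it suffices to prove
that no $q$-cell disappears when $\Delta$ is reduced.

Suppose that $e_i=-1$ and $e_{i+1}=1$. Then the bottom path of $\pi_i$ and the
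top path of $\pi_{i+1}$ are labelled by $sq$. Their $s$-edges are the top and
the bottom of the summand $\Phi^{n_i}$ that stands immediately to the left of
$\ve(q)$ in $H(m_i,n_i)$:

\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(80,48)
\put(4,24){\circle*{1.5}}
\put(40,24){\circle*{1.5}}
\put(76,24){\circle*{1.5}}
\put(40,44){\circle*{1.5}}
\put(40,4){\circle*{1.5}}
\qbezier(4,24)(14,44)(40,44)
\qbezier(40,44)(66,44)(76,24)
\qbezier(4,24)(14,4)(40,4)
\qbezier(40,4)(66,4)(76,24)
\qbezier(4,24)(22,36)(40,24)
\qbezier(4,24)(22,12)(40,24)
\put(40,24){\line(1,0){36}}
\put(22,24){\makebox(0,0){$\Phi^{n_i}$}}
\put(23,32.5){\makebox(0,0){$s$}}
\put(23,15.5){\makebox(0,0){$s$}}
\put(58,26.5){\makebox(0,0){$q$}}
\put(15,41){\makebox(0,0){$q$}}
\put(65,41){\makebox(0,0){$s$}}
\put(15,7){\makebox(0,0){$q$}}
\put(65,7){\makebox(0,0){$s$}}
\put(42,35){\makebox(0,0){$\pi_i$}}
\put(42,13){\makebox(0,0){$\pi_{i+1}$}}
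\end{picture}
\end{center}

\noindent
The expression is reduced, so $h_i\notin\gp{a}$, that is, $n_i\ne0$.
Similarly, if $e_i=1$ and $e_{i+1}=-1$, then $\pi_i$ and $\pi_{i+1}$ enclose
the summand $\Phi^{m_i}$ immediately to the right of $\ve(q)$, and $m_i\ne0$
because $h_i\notin\gp{b}$. In both cases the enclosed subdiagram is reduced and
has at least one cell. We call it a {\em separator}.

A $q$-cell could form a dipole only with a consecutive $q$-cell of the opposite
sign, and the separator between them prevents this. A cell of a separator
shares edges only with $q$-cells and with cells of the same separator, so it
does not belong to a dipole either. Hence a dipole consists of two other cells,
and its edges include no $q$-edge and no edge of a separator. After it is
removed, the $q$-cells still share the same $q$-edges and enclose the same
separators, so the argument applies again. By induction, the reduced form of
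$\Delta$ contains all $k$ of the $q$-cells. \done

The assertion $g\notin A$ in Lemma~\ref{emb} is Britton's lemma for $L$. It
gives the two algebraic facts that we still need.

\begin{lm}
\label{cent}
The centralizer in $L$ of each of the elements $ab$, $ab\iv$ is $A$. Moreover,
$A\cap A^t\cap A^{t\iv}=1$.
\end{lm}

\prf Let $c=ab^{\pm1}$, and let $g\notin A$ have a reduced
expression~(\ref{expr}), so that $k\ge1$. Since $c$ lies in neither $\gp{a}$
nor $\gp{b}$, the expression
$$
c^g=h_k\iv t^{-e_k}\cdots h_1\iv t^{-e_1}\,c\,t^{e_1}h_1\cdots t^{e_k}h_k
$$
is reduced. By Lemma~\ref{emb}, $c^g\notin A$, and so $c^g\ne c$.

If $h$, $t\iv ht$ and $tht\iv$ all belong to $A$, then by Lemma~\ref{emb}
neither of the last two expressions is reduced. Hence
$h\in\gp{a}\cap\gp{b}=1$. \done

\textbf{Proof of Theorem~\ref{main}.} By Lemma~\ref{emb}, $L$ embeds into
$\dd(\qq,s^3qs^3)$. Suppose that $L$ is itself a diagram group, and let it act
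on a tree as in Lemma~\ref{tree}. There are two cases.
\vspace{0.5ex}

1) {\em The element $a$ fixes a vertex.} Then its conjugate $b$ fixes some
vertex $o$. Since $b$ commutes with $a$, it preserves the subtree of points
fixed by $a$, and so it fixes the vertex of this subtree nearest to $o$. The
stabilizer $V$ of that vertex contains $A$. Any element $z$ centralizing $V$
commutes with $ab$, so $z\in A\le V$ by Lemma~\ref{cent}. This contradicts
Lemma~\ref{tree}.
\vspace{0.5ex}

2) {\em The element $a$ has an axis $\Lambda$.} Then $b=t\iv at$ has axis
$t\iv\Lambda$. Since $a$ commutes with $b$, it preserves this line, whence
$t\iv\Lambda=\Lambda$. Thus the whole group $L=\gp{a,t}$ preserves $\Lambda$.
The conjugate elements $a$ and $b$ translate $\Lambda$ by the same distance, so
one of the elements $c=ab^{\pm1}$ fixes $\Lambda$ pointwise. The same is then
true of all conjugates of $c$. Let $V$ be the stabilizer of a vertex of
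$\Lambda$. Any element $z$ centralizing $V$ commutes with $c$, $c^t$ and
$c^{t\iv}$. By Lemma~\ref{cent}, $z\in A\cap A^t\cap A^{t\iv}=1$. Again
$z\in V$, contrary to Lemma~\ref{tree}. \done

\begin{rk}
{\rm The proof shows where a diagram group differs from its subgroups. A
subgroup inherits the action of Lemma~\ref{tree}, but it need not contain the
centralizing elements $z$.}
\end{rk}

\begin{thebibliography}{99}

\bibitem{BKS}
R.~G.~Burns, A.~Karrass and D.~Solitar.
\newblock A note on groups with separable finitely generated subgroups.
\newblock Bull. Austral. Math. Soc. 36 (1987), 153--160.

\bibitem{Cheb}
A.~A.~Chebotar.
\newblock Subgroups of one-relator groups that do not contain free subgroups
of rank $2$.
\newblock Algebra i Logika 10:5 (1971), 570--586 (Russian).

\bibitem{CSS}
J.~Crisp, M.~Sageev and M.~Sapir.
\newblock Surface subgroups of right-angled Artin groups.
\newblock Internat. J. Algebra Comput. 18 (2008), 443--491; arXiv:0707.1144.

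\bibitem{Gen17}
A.~Genevois.
\newblock Hyperbolic diagram groups are free.
\newblock Geom. Dedicata 188 (2017), 33--50; arXiv:1505.02053.

\bibitem{Gen18}
A.~Genevois.
\newblock Hyperplanes of Squier's cube complexes.
\newblock Algebr. Geom. Topol. 18 (2018), 3205--3256; arXiv:1507.01667.

\bibitem{Gen25}
A.~Genevois.
\newblock An introduction to diagram groups.
\newblock J. Comb. Algebra 9 (2025), 31--119; arXiv:2211.12068.

\bibitem{GS97}
V.~S.~Guba and M.~V.~Sapir.
\newblock Diagram groups.
\newblock Mem. Amer. Math. Soc. 130 (1997), no.~620.

\bibitem{GS99}
V.~S.~Guba and M.~V.~Sapir.
\newblock On subgroups of R.\,Thompson's group $F$ and other diagram groups.
\newblock Sb. Math. 190:8 (1999), 1077--1130; arXiv:math/0005114.

\bibitem{Kil}
V.~Kilibarda.
\newblock On the algebra of semigroup diagrams.
\newblock Internat. J. Algebra Comput. 7 (1997), 313--338.

\bibitem{Serre}
J.-P.~Serre.
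\newblock Trees.
\newblock Springer-Verlag, 1980.

\end{thebibliography}
\end{document}
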